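# Expanding products of transitive modal logics are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the expanding products K4 ×ᵉ K4 and S4 ×ᵉ S4 have the finite model property and are decidable. The same holds for the mixed products, and when the expanding component is K4.3 or S4.3. Decidability extends to the expanding components GL, Grz, GL.3 and Grz.3. We also show that none of these logics is decidable in multiply recursive time. The method extends the normal forms for labelled trees that Boudou, Diéguez and Fernández-Duque used for intuitionistic temporal logic.

## 1. Introduction

### The problem

Formulas are built from variables using $\neg,\wedge,\Diamond_h,\Diamond_v$.

An *expanding frame* consists of a horizontal frame $(S,R)$ and vertical frames $(W_s,V_s)$ for $s\in S$. Whenever $sRt$, we require $W_s\subseteq W_t$ and $V_s=V_t\cap W_s^2$. Formulas are evaluated at pairs $(s,x)$ with $x\in W_s$. The operator $\Diamond_h$ changes $s$ along $R$, and $\Diamond_v$ changes $x$ along $V_s$.

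The *expanding product* $L_h\times^e L_v$ is the set of formulas valid in all expanding frames whose horizontal frame validates $L_h$ and whose vertical frames validate $L_v$.

The *expanding commutator* $[L_h,L_v]^e$ is the least normal bimodal logic containing $L_h$ for $\Diamond_h$, $L_v$ for $\Diamond_v$, and
$$\Diamond_h\Box_vp\to\Box_v\Diamond_hp,\qquad \Diamond_v\Diamond_hp\to\Diamond_h\Diamond_vp.$$
On a frame $(W,H,V)$ these two axioms express:

* **(F)** If $xHx'$ and $xVy$, there is $y'$ with $x'Vy'$ and $yHy'$.
* **(B)** If $xHx'$ and $yVx$, there is $y'$ with $y'Vx'$ and $yHy'$.

Expanding frames satisfy both conditions, and $[L_h,L_v]^e\subseteq L_h\times^eL_v$. An *$L$-model* is a model on a frame validating $L$.

Kurucz and Zakharyaschev introduced expanding products in 2003 [13]. To my knowledge, the decidability of the basic transitive cases, K4 ×ᵉ K4 and S4 ×ᵉ S4, has remained open since then.

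### Best previous results

* The product equals the commutator when $L_h$ is K, K4, S4 or S5 and $L_v$ is Horn axiomatisable [7, 13]. So K4 ×ᵉ K4 and S4 ×ᵉ S4 are recursively enumerable.
* The constant-domain products K4 × K4 and S4 × S4 are undecidable and lack the finite model property (Gabelaia, Kurucz, Wolter and Zakharyaschev [8]).
* The same authors [9] proved decidability, and a non-primitive-recursive lower bound, for expanding products whose horizontal frames are *finite* linear orders or *finite* transitive trees. This treats horizontal logics such as GL and Grz, but not K4 or S4.
* Chopoghloo, Fernández-Duque, Joosten and Santiago-Fernández [4] recently axiomatised K4 ×ᵉ GL and GL ×ᵉ GL.
* The intuitionistic modal logics IS4 and IK4 are decidable and have the finite model property. See Girlando et al. [10], Piazza [14] for decidability of IK4, and Fernández-Duque [5]. Under the Gödel translation these are fragments of S4 ×ᵉ S4 and S4 ×ᵉ K4 in which every formula persists along $H$.

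### New results

Let $\Sigma$ be a finite set of formulas closed under subformulas. The *$\Sigma$-type* of a point is the set of members of $\Sigma$ true there.

**Theorem 1.** Let $L_h\in\{\mathrm K,\mathrm T,\mathrm{K4},\mathrm{S4}\}$, $L_v\in\{\mathrm{K4},\mathrm{S4},\mathrm{K4.3},\mathrm{S4.3}\}$ and $L=[L_h,L_v]^e$. For every $L$-model and every such $\Sigma$, some finite $L$-model realises exactly the same $\Sigma$-types. Hence $L$ has the finite model property, and both $L$ and its global consequence relation are decidable.

**Theorem 2.** Let $L_h\in\{\mathrm K,\mathrm T,\mathrm{K4},\mathrm{S4}\}$ and let $L_v$ be one of
$$\mathrm{K4},\ \mathrm{S4},\ \mathrm{K4.3},\ \mathrm{S4.3},\ \mathrm{GL},\ \mathrm{Grz},\ \mathrm{GL.3},\ \mathrm{Grz.3}.$$
Then $L_h\times^eL_v$ is decidable. For the first four choices of $L_v$ it equals $[L_h,L_v]^e$.

**Theorem 3.** For $L_h\in\{\mathrm{K4},\mathrm{S4}\}$ and each of these eight $L_v$, the logic $L_h\times^eL_v$ is $\mathbf F_{\omega^\omega}$-hard. In particular, it is not decidable in multiply recursive time.

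The main cases are those with $L_h\in\{\mathrm{K4},\mathrm{S4}\}$. The equality in Theorem 2 was known for vertical K4 and S4. The logics K4.3 and S4.3 fall outside the Horn theorem.

The finite models of Theorem 1 cannot in general be based on expanding frames. For example, the satisfiable formula
$$\Diamond_v\top\wedge\Box_v\big(\Diamond_v\top\wedge\Diamond_h(p\wedge\Box_v\neg p)\big)$$
forces an infinite vertical frame in every expanding model with transitive vertical frames.

### Method

Boudou, Diéguez and Fernández-Duque [2] replace each labelled tree in a model by a finite normal form. The tree and its normal form need only simulate each other, and need not be bisimilar. The other accessibility relation is then rerouted through the comparison maps. Their normal forms exist because intuitionistic labels change only boundedly often along a branch.

We use the same idea, but our labels need not be monotone in either direction. Two changes deal with this.

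1. We compare structures by the finite trees that map into them. For this equivalence, *every* transitive structure with finitely many labels has a finite normal form, provided clusters are allowed.
2. We reroute $H$ through finite unfoldings of the normal form. These unfold clusters in both directions, which recovers (B) as well as (F).

The use of Kruskal's theorem and of lossy channel systems for expanding products goes back to [9]. Decomposition into ideals is a standard tool for well-structured transition systems [1, 6].

## 2. Finite normal forms

Fix a finite set $\Lambda$ of labels. A *structure* is a possibly empty set with a transitive relation $V$ and a labelling $\lambda$ into $\Lambda$. A map $f$ is *monotone* if $xVy$ implies $f(x)Vf(y)$. A *homomorphism* is a monotone map that preserves labels. We write $X\to Y$ if there is a homomorphism from $X$ to $Y$.

A structure is *forest-like* if any two distinct predecessors of a point are $V$-comparable. It is *weakly connected* if any two distinct successors of a point are $V$-comparable. The frames for K4.3 are the transitive, weakly connected frames.

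A *forest* is a forest-like strict partial order, whose relation we write as $<$. A *tree* is a nonempty forest in which any two points have a common lower bound under $\le$.

We treat two cases in parallel.

* In the **branching case**, used for vertical K4 and S4, a *shape* is a tree. A *normal form* is a finite forest-like structure.
* In the **linear case**, used for vertical K4.3 and S4.3, a *shape* is a nonempty strict linear order. A *normal form* is a finite, forest-like, weakly connected structure.

In both cases, induced substructures of normal forms are normal forms. Put
$$\operatorname{Age}(X)=\{\text{finite labelled shapes }T: T\to X\}.$$

We use three standard facts. An *ideal* of a quasi-order is a nonempty, downward closed, directed subset.

* **(W1)** Finite $\Lambda$-labelled trees are well-quasi-ordered by label-preserving homeomorphic embedding [11]. By adding a root with a fresh label, it follows that finite labelled forests are well-quasi-ordered by $\to$.
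* **(W2)** In a well-quasi-order there is no infinite strictly decreasing sequence of downward closed sets. Each downward closed set is a finite union of ideals (see [6]).
* **(W3)** Every subset of $\Lambda^*$ closed under scattered subwords is a finite union of products $e_1\cdots e_m$, where each $e_i$ is $\{a,\varepsilon\}$ with $a\in\Lambda$, or $C^*$ with $\varnothing\neq C\subseteq\Lambda$ [1].

**Lemma 4 (normal form).** For every structure $X$ there is a normal form $U$ with $\operatorname{Age}(U)=\operatorname{Age}(X)$.

*Proof. Branching case.* For a structure $Y$, let $I(Y)$ be the class of finite labelled forests $F$ with $F\to Y$, including the empty forest. Disjoint union is a least upper bound for $\to$. So the ideals of forests are exactly the nonempty downward closed classes that are closed under disjoint union. In particular, each $I(Y)$ is an ideal.

It suffices to show that every ideal $D$ equals $I(U)$ for some normal form $U$. By (W1) and (W2), we may argue by well-founded induction on $D$ under inclusion.

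For $a\in\Lambda$, let $a(Y)$ be $Y$ with a new irreflexive root that is labelled $a$ and sees all of $Y$. Define
$$D_a=\{F: a(F)\in D\},\qquad C=\{a\in\Lambda: D_a=D\}.$$
Each $D_a$ is downward closed and contained in $D$. For $a\notin C$, write $D_a$ as a finite, possibly empty, union of ideals $D_{a,j}$. These are properly contained in $D$, so $D_{a,j}=I(U_{a,j})$ for some normal forms $U_{a,j}$.

Take the disjoint union of all the structures $a(U_{a,j})$ with $a\notin C$. For each $a\in C$, add a point $c_a$ labelled $a$ that sees every point, including all the $c_b$. The resulting structure $U$ is finite, transitive and forest-like.

We show by induction on $|F|$ that $F\in D$ if and only if $F\to U$. Both conditions define ideals, so it is enough to consider a tree $F=a(G)$.

Suppose $F\in D$, so that $G\in D_a\subseteq D$.

* If $a\in C$, map $G$ to $U$ by the induction hypothesis and send the root to $c_a$.
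* If $a\notin C$, then $G\in D_{a,j}$ for some $j$. Hence $F\to a(U_{a,j})\to U$.

Conversely, take a homomorphism $F\to U$ and consider the image of the root.

* If it is $c_a$, then $a\in C$. By the induction hypothesis $G\in D=D_a$, so $F\in D$.
* If it is the root of a summand $a(U_{a,j})$, then $G\to U_{a,j}$. Hence $G\in D_a$ and $F\in D$.
* If it lies in some $U_{b,j}$, then all of $F$ maps into $U_{b,j}$. Hence $F\in D_{b,j}\subseteq D$.

*Linear case.* Finite labelled shapes are nonempty words, and $\operatorname{Age}(X)\cup\{\varepsilon\}$ is closed under subwords. Decompose it by (W3).

For each product $e_1\cdots e_m$, form a sequence of $m$ blocks in which every point sees all points of later blocks. The block for $\{a,\varepsilon\}$ is one irreflexive point labelled $a$. The block for $C^*$ has one point for each label in $C$ and carries the universal relation.

A nonempty word maps into this structure exactly when it belongs to the product. Let $U$ be the disjoint union of these finitely many structures. ∎

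**Lemma 5 (two-sided unfolding).** Let $U$ be a normal form, $u\in U$ and $n\ge0$. There are a finite labelled shape $T$, a homomorphism $\pi:T\to U$, sets $T=T_0\supseteq\dots\supseteq T_n$, and $t\in T_n$ with $\pi(t)=u$, such that for all $k<n$ and $s\in T_{k+1}$:

1. if $\pi(s)Vy$, then $y=\pi(s')$ for some $s'\in T_k$ with $s<s'$;
2. if $yV\pi(s)$, then $y=\pi(s')$ for some $s'\in T_k$ with $s'<s$.

*Proof.* Fix an arbitrary linear order on $U$. Let $P$ consist of the pairs $(x,i)\in U\times\{-n,\dots,n\}$ such that $i=0$ or $xVx$. Label $(x,i)$ by $\lambda(x)$. Put $(x,i)<(y,j)$ if $xVy$ and one of the following holds:

* $yVx$ fails;
* $(i,x)$ lexicographically precedes $(j,y)$.

This relation is irreflexive. For transitivity, suppose $(x,i)<(y,j)<(z,l)$. Then $xVz$. If also $zVx$, then $x,y,z$ all see each other. Both comparisons are then lexicographic, so they compose.

Distinct points $(x,i)$ and $(y,j)$ are comparable whenever $x=y$ or $x,y$ are $V$-comparable. Since $U$ is forest-like, $P$ is a finite forest.

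Let $T$ be the connected component of $t=(u,0)$. It is a tree. In the linear case, weak connectedness of $U$ makes any two points above its root comparable, so $T$ is linear.

Let $\pi(x,i)=x$ and $T_k=\{(x,i)\in T:|i|\le n-k\}$. Take $s=(x,i)\in T_{k+1}$. If $x$ and $y$ see each other, then $y$ is reflexive, and we use $s'=(y,i+1)$ for (1) and $s'=(y,i-1)$ for (2). Otherwise $s'=(y,0)$ works. ∎

## 3. The finite model property

Let $L$ be as in Theorem 1 and let $(W,H,V)$ be an $L$-frame. Monotone maps into $W$ always refer to $V$.

**Lemma 6 (lifting).** Let $T$ be a finite shape, $f:T\to W$ monotone, $t\in T$ and $f(t)Hw$. There is a monotone $g:T\to W$ with $g(t)=w$ and $f(s)Hg(s)$ for all $s\in T$. If $W$ is finite, this also holds for infinite shapes.

*Proof.* The parent–child graph of a finite shape is connected and acyclic. Set $g(t)=w$ and define $g$ outward from $t$ along this graph. Use (F) to pass from a parent to a child, and (B) to pass from a child to its parent. Then $f(s)Hg(s)$ for all $s$, and $g$ sends each parent–child pair into $V$. By transitivity, $g$ is monotone.

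If $T$ is infinite, every finite subset lies in a finite induced subshape containing $t$: add $t$ and a common lower bound. Each requirement on $g$ involves at most two points. So for finite $W$ the claim follows from compactness of $W^T$. ∎

**Lemma 7 (extension).** Let $T$ be a shape, $f:T\to W$ monotone, $t\in T$ and $f(t)Vy$. By adding at most one point, and keeping the order on $T$ unchanged, we can extend $T$ to a shape and $f$ to a monotone map so that $f(t')=y$ for some $t'>t$.

*Proof.* In the branching case, add a maximal point $t'$ whose predecessors are the points $s\le t$, and send it to $y$.

In the linear case, we may assume that no $s>t$ has $f(s)=y$. The set $J=\{s:f(s)Vy\}$ is an initial segment containing $t$. If $s\notin J$, then $t<s$, so $f(t)Vf(s)$ and $f(s)\ne y$. Weak connectedness gives $yVf(s)$. Insert $t'$ between $J$ and its complement, and send it to $y$. ∎

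### Proof of Theorem 1

Take a model on $(W,H,V)$. Let $\lambda(x)$ be the $\Sigma$-type of $x$, and let $\Lambda$ be the set of types realised. Regard $W$ as the structure $(W,V,\lambda)$.

By Lemma 4, choose a normal form $U$ **of least size** with
$$\operatorname{Age}(U)=\operatorname{Age}(W).$$
One-point shapes show that $U$ and $W$ have the same labels.

**Step 1: vertical diamonds.** We claim that for $x\in U$ and $\Diamond_v\psi\in\Sigma$,
$$\Diamond_v\psi\in\lambda(x)\iff \psi\in\lambda(y)\text{ for some }y\in U\text{ with }xVy.\tag{1}$$

If $xVy$ in $U$, the two-point chain labelled $\lambda(x),\lambda(y)$ maps to $U$, and hence to $W$. This proves the implication from right to left.

Let $U'$ be the substructure of those points at which the other implication holds for all $\Diamond_v\psi\in\Sigma$. Take $A\in\operatorname{Age}(W)$ and a homomorphism from $A$ to $W$. By finitely many applications of Lemma 7, extend $A$ to some $A^+\in\operatorname{Age}(W)$ with this property: whenever $s\in A$ and $\Diamond_v\psi\in\lambda(s)$, some $s'>s$ in $A^+$ has $\psi\in\lambda(s')$. New points receive the labels of their images.

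There is a homomorphism $A^+\to U$, and it must send $A$ into $U'$. Therefore
$$\operatorname{Age}(W)\subseteq\operatorname{Age}(U')\subseteq\operatorname{Age}(U)=\operatorname{Age}(W).$$
By minimality $U'=U$, which proves (1).

**Step 2: the horizontal relation.** For $a,b\in\Lambda$, write $a\lhd b$ if for every $\Diamond_h\psi\in\Sigma$:

* $\psi\in b$ implies $\Diamond_h\psi\in a$; and
* when $L_h$ is K4 or S4, $\Diamond_h\psi\in b$ implies $\Diamond_h\psi\in a$.

In $W$, $xHy$ implies $\lambda(x)\lhd\lambda(y)$. The relation $\lhd$ is transitive when $L_h$ is K4 or S4. It is reflexive when $L_h$ is T or S4, because every label is realised in $W$.

Define relations $Z_0\supseteq Z_1\supseteq\cdots$ on $U$. Put $xZ_0x'$ if $\lambda(x)\lhd\lambda(x')$. Put $xZ_{k+1}x'$ if $xZ_kx'$ and both of the following hold:

* whenever $xVy$, there is $y'$ with $x'Vy'$ and $yZ_ky'$;
* whenever $yVx$, there is $y'$ with $y'Vx'$ and $yZ_ky'$.

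Since $U$ is finite, $Z_n=Z_{n+1}$ for some $n$. Fix this $n$ and put $Z=Z_n$. Then $(U,Z,V)$ satisfies (F) and (B).

Reflexivity passes from $Z_k$ to $Z_{k+1}$ by taking $y'=y$. Transitivity passes from $Z_k$ to $Z_{k+1}$ by choosing two witnesses in succession. So $(U,Z)$ is an $L_h$-frame.

**Step 3: horizontal diamonds.** We claim that for $u\in U$ and $\Diamond_h\psi\in\Sigma$,
$$\Diamond_h\psi\in\lambda(u)\iff\psi\in\lambda(u')\text{ for some }u'\in U\text{ with }uZu'.\tag{2}$$

The implication from right to left holds because $Z\subseteq Z_0$.

Suppose $\Diamond_h\psi\in\lambda(u)$. Apply Lemma 5 to $u$ and $n$, obtaining $T,\pi,T_k,t$. Since $T\in\operatorname{Age}(U)=\operatorname{Age}(W)$, there is a homomorphism $f:T\to W$. The point $f(t)$ has type $\lambda(u)$, so $f(t)Hw$ for some $w$ with $\psi\in\lambda(w)$.

Lemma 6 gives a monotone $g:T\to W$ with $g(t)=w$ and $f(s)Hg(s)$ for all $s$. The shape $T$, *relabelled* by $\lambda\circ g$, belongs to $\operatorname{Age}(W)$ and therefore maps to $U$. So there is a monotone $\rho:T\to U$ with $\lambda\circ\rho=\lambda\circ g$.

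We show by induction on $k\le n$ that
$$\pi(s)\,Z_k\,\rho(s)\quad\text{for all }s\in T_k.$$
For $k=0$,
$$\lambda(\pi(s))=\lambda(f(s))\lhd\lambda(g(s))=\lambda(\rho(s)).$$

For the inductive step, let $s\in T_{k+1}$. Since $s\in T_k$, we have $\pi(s)Z_k\rho(s)$. If $\pi(s)Vy$, Lemma 5(1) gives $s'\in T_k$ with $s<s'$ and $\pi(s')=y$. Then $\rho(s)V\rho(s')$ and $yZ_k\rho(s')$. If $yV\pi(s)$, Lemma 5(2) likewise gives $s'$ with $\rho(s')V\rho(s)$ and $yZ_k\rho(s')$. Hence $\pi(s)Z_{k+1}\rho(s)$.

Taking $k=n$ and $s=t$ gives $uZ\rho(t)$, and $\psi\in\lambda(w)=\lambda(\rho(t))$. This proves (2).

**Step 4: the finite model.** If $L_v$ is S4 or S4.3, replace $V$ on $U$ by its reflexive closure. This preserves transitivity, weak connectedness, (F) and (B). It also preserves (1): the relation $V$ on $W$ is reflexive, so $\psi\in a$ implies $\Diamond_v\psi\in a$ for all $a\in\Lambda$ and $\Diamond_v\psi\in\Sigma$.

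Now $(U,Z,V)$ is a finite $L$-frame. Make a variable $p$ true at $x$ if and only if $p\in\lambda(x)$. By (1), (2) and induction on formulas, the $\Sigma$-type of each $x\in U$ is $\lambda(x)$. This proves the first assertion of the theorem.

**Step 5: decidability.** A formula $\varphi$ is a *global consequence* of $\gamma$ if it is derivable from $L\cup\{\gamma\}$ by modus ponens and necessitation.

The logic $L$ has a finite Sahlqvist axiomatisation, so it is canonical. By taking generated submodels of the canonical model, $\varphi$ fails to be a global consequence of $\gamma$ exactly when some $L$-model makes $\gamma$ true everywhere and $\varphi$ false somewhere. By the first assertion, applied to the subformulas of $\gamma$ and $\varphi$, this model can be taken finite.

Enumerating derivations and finite $L$-models in parallel therefore decides global consequence. The case $\gamma=\top$ gives the finite model property and decidability of $L$. ∎

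The algorithm never has to compute the normal form of a given infinite model. It uses only the existence of that normal form.

## 4. From commutators to expanding products

Put
$$\gamma_\Sigma=\bigwedge_{\Diamond_v\psi\in\Sigma}\big(\Diamond_v\psi\to\Diamond_v(\psi\wedge\neg\Diamond_v\psi)\big).$$
The next lemma is a step-by-step construction of the kind used in [4, 7, 9].

**Lemma 8.** Let $L$ be as in Theorem 1. Every $\Sigma$-type realised in a finite $L$-model $M$ is realised in an expanding model whose horizontal frame validates $L_h$. Its vertical frames are shapes, or reflexive closures of shapes when $L_v$ is S4 or S4.3. If $\gamma_\Sigma$ holds throughout $M$, these shapes can be taken finite.

*Proof.* Let $M$ be based on $(W,H,V)$, and let $\lambda$ assign $\Sigma$-types. A *chart* is a countable shape $T$ with a monotone map $f:T\to W$. It is *saturated* if, whenever $\Diamond_v\psi\in\lambda(f(t))$, some $t'>t$ has $\psi\in\lambda(f(t'))$.

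Every chart extends to a saturated one. In the first round, use Lemma 7 to supply witnesses for the original points, one at a time. In each later round, do the same for the points added in the previous round. Take unions at limits. The union of an increasing sequence of charts is a chart, so after $\omega$ rounds we have a saturated chart.

If $\gamma_\Sigma$ holds throughout $M$, always choose a witness $y$ satisfying $\psi\wedge\neg\Diamond_v\psi$. By transitivity, $y$ satisfies strictly fewer $\Diamond_v$-formulas of $\Sigma$ than the point that required it. A finite chart is then saturated after finitely many finite rounds.

We now build a tree $S$ of saturated charts $(T_s,f_s)$. For the root, saturate a one-point chart whose image has the required type.

Given $s$, create one child for each $t\in T_s$ and each $\Diamond_h\psi\in\lambda(f_s(t))$, as follows. Choose $w$ with $f_s(t)Hw$ and $\psi\in\lambda(w)$. Obtain $g:T_s\to W$ from Lemma 6, and saturate $(T_s,g)$.

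Let $R$ be the child relation, closed under reflexivity and transitivity as $L_h$ requires. The relation $H$ has the same closure properties. So $sRs'$ implies that $T_s$ is an induced suborder of $T_{s'}$ and that $f_s(t)Hf_{s'}(t)$ for all $t\in T_s$.

Use the $T_s$, or their reflexive closures, as vertical frames. Make $p$ true at $(s,t)$ if and only if it is true at $f_s(t)$.

By induction on $\psi\in\Sigma$, the formula $\psi$ holds at $(s,t)$ if and only if $\psi\in\lambda(f_s(t))$. For each diamond, one direction holds because $(s,t)\mapsto f_s(t)$ preserves both relations. The other holds by saturation for $\Diamond_v$, and by the choice of children for $\Diamond_h$. ∎

### Proof of Theorem 2

*Vertical K4, S4, K4.3 and S4.3.* A formula outside $[L_h,L_v]^e$ has a finite countermodel by Theorem 1, and hence an expanding countermodel by Lemma 8. So the product equals the commutator and is decidable.

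*Vertical GL and GL.3.* Let $\Sigma$ be the set of subformulas of $\varphi$. We claim that $\varphi\in L_h\times^e\mathrm{GL}$ if and only if $\varphi$ is a global consequence of $\gamma_\Sigma$ in $[L_h,\mathrm{K4}]^e$.

An expanding countermodel with vertical GL-frames is an $[L_h,\mathrm{K4}]^e$-model. By Löb's axiom, $\gamma_\Sigma$ holds throughout it.

Conversely, suppose the global consequence fails. Theorem 1 gives a finite countermodel to $\varphi$ in which $\gamma_\Sigma$ holds everywhere. Lemma 8 turns this into an expanding countermodel whose vertical frames are finite strict trees. These are GL-frames.

The same argument, with finite strict linear orders, reduces $L_h\times^e\mathrm{GL.3}$ to global consequence in $[L_h,\mathrm{K4.3}]^e$. Both products are therefore decidable by Theorem 1.

*Vertical Grz and Grz.3.* Reflexive closure is a bijection from GL-frames to Grz-frames, and from GL.3-frames to Grz.3-frames. It preserves and reflects the induced subframe relation. So recursively replacing each $\Diamond_v\psi$ by $\psi\vee\Diamond_v\psi$ reduces these cases to the previous two. ∎

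## 5. The lower bound

A *lossy channel system* has a finite set of states $Q$, a finite alphabet $\Gamma$, and transitions of the forms $(q,!a,q')$ and $(q,?a,q')$. Its configurations are the pairs in $Q\times\Gamma^*$. It has three kinds of steps:

* *write:* $(q,w)\to(q',wa)$, for a transition $(q,!a,q')$;
* *read:* $(q,aw)\to(q',w)$, for a transition $(q,?a,q')$;
* *loss:* $(q,uaw)\to(q,uw)$.

Deciding whether a state $q_f$ is reachable from $(q_0,\varepsilon)$ is $\mathbf F_{\omega^\omega}$-hard, and in particular is not possible in multiply recursive time [3, 15]. The problem is often stated with a target configuration $(q,w)$. That version reduces to ours by adding a path from $q$ that reads $w$ and ends in a fresh state.

Write $\langle h\rangle\psi=\psi\vee\Diamond_h\psi$ and $[h]\psi=\psi\wedge\Box_h\psi$, and similarly for $v$. Use the elements of $Q$, the elements of $\Gamma$ and a separator $\#$ as distinct variables. Let $\chi$ be the conjunction of:

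* **(a)** $\neg q_f$;
* **(b)** $c\to[h]c$, for each $c\in\Gamma\cup\{\#\}$;
* **(c)** $q\to[v]\big(a\to[v](\#\to q')\big)$, for each transition $(q,?a,q')$;
* **(d)** $q\to\langle h\rangle\big([v]\langle v\rangle a\wedge\langle h\rangle([v]\langle v\rangle\#\wedge q')\big)$, for each transition $(q,!a,q')$.

Put $\theta=q_0\wedge[h][v]\chi$. This formula is computable in polynomial time. It forces a model to represent *every* reachable configuration, so no finiteness assumption on the horizontal frame is needed.

**Lemma 9.** If $q_f$ is reachable, then $\theta$ is not satisfiable in any $[\mathrm{K4},\mathrm{K4}]^e$-model.

*Proof.* Suppose $\theta$ holds at $r$. Replace $H$ and $V$ by their reflexive closures. These are transitive and still satisfy (F) and (B), and the truth of $\theta$ is unaffected.

Let $G=\{x:rHyVx\text{ for some }y\}$. This set contains $r$ and is closed under $V$. By (B) and transitivity it is also closed under $H$. The formula $\chi$ holds throughout $G$.

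Say that $x\in G$ *carries* the word $c_1\cdots c_m$ if there are points $xVy_1V\cdots Vy_m$ with $c_i$ true at $y_i$. If $x$ carries $\sigma$, then:

1. $x$ carries every subword of $\sigma$, by transitivity;
2. every $H$-successor of $x$ carries $\sigma$, by repeated use of (F) together with (b);
3. if $[v]\langle v\rangle c$ holds at $x$, then $x$ carries $\sigma c$.

We claim that for every reachable $(q,a_1\cdots a_m)$, some point of $G$ satisfies $q$ and carries $a_1\#\cdots a_m\#$. We argue by induction on the length of a run. The point $r$ serves for the initial configuration.

* A loss is handled by (1).
* For a read, let $xVy_1V\cdots Vy_{2m}$ witness the current configuration. By (c), $y_2$ satisfies $q'$. It carries $a_2\#\cdots a_m\#$.
* For a write, follow the two horizontal steps given by (d), applying (2) and (3) at each. The resulting point satisfies $q'$ and carries the old word followed by $a\#$.

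So some point of $G$ satisfies $q_f$, contradicting (a). ∎

**Lemma 10.** If $q_f$ is not reachable, then $\theta$ is satisfiable in an expanding frame whose horizontal frame is a partial order and whose vertical frames are finite linear orders. In each dimension the orders may be taken either strict or reflexive.

*Proof.* Let $S$ be the set of words $\sigma=\sigma_0\cdots\sigma_m$ over $\Gamma\cup\{\#\}$ with $\sigma_0=\#$, ordered by the prefix relation. Let $W_\sigma=\{0,\dots,m\}$ with its usual order. The truth of $\theta$ depends only on reflexive closures, so strictness does not matter.

Let $w(\sigma,i)$ be $\sigma_{i+1}\cdots\sigma_m$ with all separators erased. Define the valuation as follows:

* a letter $c\in\Gamma\cup\{\#\}$ holds at $(\sigma,i)$ if and only if $\sigma_i=c$;
* a state $q$ holds at $(\sigma,i)$ if and only if $\sigma_i=\#$ and $(q,w(\sigma,i))$ is reachable.

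Then $q_0$ holds at $(\#,0)$, and (a) and (b) hold everywhere.

For (c), suppose $q$ holds at $(\sigma,i)$, and let $i\le j\le k$ with $\sigma_j=a$ and $\sigma_k=\#$. Since $\sigma_i=\#$, we have $i<j<k$. So $w(\sigma,i)=u\,a\,u'\,w(\sigma,k)$ for some words $u,u'$. Losing $u$ and $u'$ and then reading $a$ reaches $(q',w(\sigma,k))$. Hence $q'$ holds at $(\sigma,k)$.

For (d), suppose $q$ holds at $(\sigma,i)$. The last position of $\sigma a$ makes $[v]\langle v\rangle a$ true at $(\sigma a,i)$. Likewise $[v]\langle v\rangle\#$ is true at $(\sigma a\#,i)$. The state $q'$ also holds there, because $w(\sigma a\#,i)=w(\sigma,i)\,a$. ∎

*Proof of Theorem 3.* Each logic in the theorem contains $[\mathrm{K4},\mathrm{K4}]^e$. Each also has one of the frames of Lemma 10 among its expanding frames. By Lemmas 9 and 10, $\neg\theta$ belongs to the logic if and only if $q_f$ is reachable. ∎

It follows that, for horizontal K4 or S4, no multiply recursive function bounds the size of the smallest countermodels in Theorem 1.

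## 6. Scope of the results

The birelational frames for IK4 and IS4 are exactly the frames for $[\mathrm{S4},\mathrm{K4}]^e$ and $[\mathrm{S4},\mathrm{S4}]^e$. Under the Gödel translation, the finite model theorems for IK4 and IS4 in [5, 10] are thus special cases of Theorem 1. Our lower bound uses non-persistent formulas, and we do not claim it for IK4 or IS4.

Two small changes to the hypotheses make Theorem 1 fail. Adding $\Diamond_h\Diamond_vp\to\Diamond_v\Diamond_hp$ to $[\mathrm{K4},\mathrm{K4}]^e$ gives an undecidable logic [8]. With vertical K4.3, replacing horizontal transitivity by the condition that $xHyHz$ implies $x=z$ or $xHz$ destroys the finite model property [12, Theorem 3].

We do not settle the case of horizontal K4.3 or S4.3, and we give no upper bound matching Theorem 3.
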